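\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{all}{Theorem}[section]
\theoremstyle{plain}
\newtheorem{lemma}[all]{Lemma}
\newtheorem{thm}[all]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[all]{Remark}
\newtheorem{asptn}[all]{Assumption}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tcu}{\overline{T}{}_c^W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{Ran}

\begin{document}
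\title{BCS Critical Temperature in the Presence of an Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a localized impurity of arbitrary strength changes the critical temperature of the linear BCS equation at weak coupling.
In three dimensions it never does: the critical temperature is exactly that of the clean system.
In two dimensions the same is true for pair-breaking impurities.
In one and two dimensions, however, every non-magnetic impurity with non-zero backscattering strictly raises the critical temperature of an $s$-wave superconductor, so that Anderson's theorem is not exact.
In two dimensions we find the asymptotics of the logarithm of the shift, and we show that a dilute array of impurities produces a shift at least linear in their concentration.
\end{abstract}

\tableofcontents

\section{Introduction and Results}
This paper is concerned with impurities in Bardeen--Cooper--Schrieffer (BCS) theory.
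According to Anderson's theorem \cite{And}, non-magnetic impurities do not affect the critical temperature of an $s$-wave superconductor.
Magnetic impurities, and impurities in superconductors with anisotropic pairing, break Cooper pairs \cite{AG,BVZ}.
Anderson's argument treats the order parameter as constant, although it is known to oscillate around an impurity \cite{Fet,Sto}.
Formal computations \cite{ZW,Sus} and numerical work on lattices \cite{GA} indicate that these variations can raise the critical temperature, and \cite{GA} asks under which circumstances this happens.
The mathematical results on external potentials \cite{FHSS,DHM} assume that the potential is weak and varies slowly.
Inhomogeneities on the microscopic scale have been treated for flat boundaries \cite{HRS,RS} and for a right-angled corner \cite{RS2}.
We know of no rigorous result for a localized potential of order one.
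Here we treat such potentials in dimensions $d=1,2,3$ at weak coupling.

We choose units in which the chemical potential, assumed positive, equals one.
Let $h_0=-\Delta-1$ and $h_\sigma=h_0+W_\sigma$, where $W_\sigma$ is the potential felt by electrons of spin $\sigma\in\{\up,\dn\}$.
The impurity $W=(W_\up,W_\dn)$ is called non-magnetic if $W_\up=W_\dn$, in which case we also write $W$ for this function.
The object of study is the operator
\begin{equation}
H_T^W=\frac{h_{\up,x}+h_{\dn,y}}{\tanh\left(\frac{h_{\up,x}}{2T}\right)+\tanh\left(\frac{h_{\dn,y}}{2T}\right)}-\lambda V(x-y)
\end{equation}
on $L^2(\BR^d\times\BR^d)$, with temperature $T$, pair interaction $V$ and coupling constant $\lambda>0$.
It is the second variation of the BCS functional at the normal state, so negative spectrum means that the normal state is unstable \cite{FHL}.
Since $H_T^W$ need not be monotone in $T$, we introduce two critical temperatures, as is done for the nonlinear problem in \cite{FHSS}:
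\begin{equation}
T_c^W=\inf\{T>0\mid H_T^W\geq0\},\qquad \tcu=\sup\{T>0\mid \inf\sigma(H_T^W)<0\}.
\end{equation}
For $W=0$ they coincide, and we write $T_c^0$.
By Lemma~\ref{lem:lower} below, $T_c^0\leq T_c^W\leq\tcu$.
The question is whether the impurity can make these inequalities strict.

Our starting point is the idea with which Roos and Seiringer \cite{RS} proved boundary superconductivity.
Their trial state is the ground state of the clean system plus its reflection in the wall, multiplied by a slowly decaying envelope.
For $d\leq2$ its energy at weak coupling is dominated by the square of the reflected wave, which is not integrable.
An impurity offers no reflection symmetry.
We obtain the analogue of the reflected wave by applying the Birman--Schwinger operator once to the clean ground state; a related oscillating correction appears in the trial state of \cite{HRS}.
This wave decays like $|X|^{1-d}$ in the center of mass $X$, up to distances of order $1/T$, and its square again fails to be integrable precisely for $d\leq2$.
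Our upper bounds rest on a Hardy inequality for the clean system, which sharpens the separation of small and large total momenta in \cite[Section 6]{RS}.
The role of the dimension is then similar to that for weakly coupled Schr\"odinger operators \cite{Sim}.

\begin{asptn}\label{asptn}
Let $d\in\{1,2,3\}$ and suppose that
\begin{enumerate}[(i)]
\item $V\in L^\infty(\BR^d)$ is even, non-negative, compactly supported and not zero,
\item $W_\up,W_\dn\in L^\infty(\BR^d)$ are real-valued and compactly supported.
\end{enumerate}
\end{asptn}

In three dimensions nothing more is required.

\begin{thm}\label{thm1}
Let $d=3$ and let Assumption~\ref{asptn} hold.
There is a $\lambda_0>0$ such that $T_c^W=\tcu=T_c^0$ for all $0<\lambda<\lambda_0$.
\end{thm}

In lower dimensions the answer depends on the type of pairing and on the scattering data of the impurity.
Let $\FT\psi(n)=(2\pi)^{-d/2}\int e^{-in\cdot x}\psi(x)\dd x$ for $n\in\BS^{d-1}$.
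The compact operator $\FT V\FT^*$ on $L^2(\BS^{d-1})$ has a largest eigenvalue $e_V>0$, whose eigenspace we denote by $\YY$.
We speak of \emph{$s$-wave pairing} if $V$ is radial and $\YY$ consists of the constant functions.
For radial $V$ this is the case if $\widehat V\geq0$ for $d=2,3$, and if $\widehat V(2)>0$ for $d=1$ \cite[Remark 1.2]{RS}.
The $t$-matrix and the unitary scattering matrix at the Fermi energy are
\begin{equation}
t_\sigma=\lim_{\omega\downarrow0}\left(W_\sigma-W_\sigma(h_\sigma-i\omega)^{-1}W_\sigma\right),\qquad S_\sigma=1-i\pi\FT t_\sigma\FT^*.
\end{equation}
Functions on $\BS^{d-1}$ will also be regarded as multiplication operators.

\begin{thm}\label{thm2}
Let $d=2$ and let Assumption~\ref{asptn} hold.
Suppose that the impurity is pair-breaking, in the sense that
\begin{equation}\label{pb}
S_\up Y\neq YS_\dn\quad\text{for all } Y\in\YY\setminus\{0\}.
\end{equation}
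There is a $\lambda_0>0$ such that $T_c^W=\tcu=T_c^0$ for all $0<\lambda<\lambda_0$.
\end{thm}

\begin{rem}
For $s$-wave pairing, \eqref{pb} says that $S_\up\neq S_\dn$.
Condition \eqref{pb} also holds for a non-magnetic impurity with $S\neq1$ whenever $\YY$ contains no non-zero constant, for instance for $p$- or $d$-wave pairing.
Indeed, if $Y$ commutes with $S$, it leaves invariant a finite-dimensional eigenspace of the compact normal operator $S-1$.
Then $Y$ has an eigenvalue, so it is constant on a set of positive measure.
Being real-analytic, it is constant.
\end{rem}

For a non-magnetic impurity, define the backscattering amplitude
\begin{equation}
\tau(n)=\int_{\BR^d}e^{-in\cdot x}\,\big(t\,e^{-in\cdot(\cdot)}\big)(x)\dd x,\qquad \|\tau\|^2=\int_{\BS^{d-1}}|\tau(n)|^2\dd n .
\end{equation}
For $d=1$, $\|\tau\|^2/8$ is the reflection probability.
In the next theorem $\zeta$ denotes the Riemann zeta function.

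\begin{thm}\label{thm3}
Let $d\in\{1,2\}$ and let Assumption~\ref{asptn} hold.
Suppose that the pairing is $s$-wave and that the impurity is non-magnetic with $\tau\not\equiv0$.
Then $T_c^W>T_c^0$ for all sufficiently small $\lambda$.
For $d=2$,
\begin{equation}\label{asy2}
\lim_{\lambda\to0}\,\big(T_c^0\ln T_c^0\big)^2\,\ln\frac{T_c^0}{T_c^W-T_c^0}=\frac{168\,\pi^2\zeta(3)\,e_V}{\|V\|_1\|\tau\|^2},
\end{equation}
and the same holds with $\tcu$ in place of $T_c^W$.
For $d=1$,
\begin{equation}\label{asy1}
\liminf_{\lambda\to0}\frac{T_c^W-T_c^0}{\lambda^2\,T_c^0}\geq\frac{7\zeta(3)}{256\pi^2}\|V\|_1^2\|\tau\|^4 .
\end{equation}
\end{thm}

\begin{rem}
The sign of $W$ plays no role, and $\tau\not\equiv0$ is the generic situation.
The amplitude of $\epsilon W$ is real-analytic in $\epsilon\in\BR$ and equals $\epsilon(2\pi)^{d/2}\widehat W(2n)+O(\epsilon^2)$.
Hence, unless $\widehat W$ vanishes on the whole sphere of radius $2$, the theorem applies to $\epsilon W$ for all $\epsilon$ outside a discrete set.
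\end{rem}

The shift in \eqref{asy2} is tiny, because binding in two dimensions is weak.
It is much larger at a positive concentration of impurities.

\begin{thm}\label{thm4}
Let $d=2$, let $V$ and $W$ be as in Theorem~\ref{thm3}, and let $W_\ell=\sum_{z\in\ell\BZ^2}W(\cdot-z)$.
For every $\eta\in(0,1)$ there is a $\lambda_0>0$ such that $\inf\sigma(H_T^{W_\ell})<0$ whenever $0<\lambda<\lambda_0$, $\ell\geq(\ln T_c^0)^2/T_c^0$ and
\begin{equation}
0\leq\frac{T-T_c^0}{T_c^0}\leq(1-\eta)\,\frac{\|V\|_1\|\tau\|^2}{48\pi^3e_V}\,\frac{(\ln T_c^0)^2}{\ell^2}.
\end{equation}
\end{thm}

\begin{rem}
In \cite{HRS,RS,RS2} pair wave functions are required to be symmetric in $x$ and $y$.
If the impurity is non-magnetic and $\YY$ consists of even functions, our theorems also hold in that setting.
The reason is that upper bounds pass to subspaces, and all our trial states can be taken symmetric.
\end{rem}

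\begin{rem}
As in \cite{RS}, the results concern the linear criterion.
They do not address disorder with a mean free path shorter than the coherence length.
We do not prove upper bounds matching \eqref{asy1} or Theorem~\ref{thm4}, and we do not treat pair-breaking impurities for $d=1$.
\end{rem}

Section~\ref{sec:pre} sets up the Birman--Schwinger formulation and bounds the perturbation caused by the impurity.
Section~\ref{sec:bulk} deals with the clean system.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:thm12}, Theorem~\ref{thm3} in Section~\ref{sec:thm3} and Theorem~\ref{thm4} in Section~\ref{sec:array}.

\section{Preliminaries}\label{sec:pre}
We write
\[
\xi=1/T,\qquad \LL=\ln(1/T),\qquad \nu=(d-1)/2,\qquad \jb{x}=(1+|x|^2)^{1/2},
\]
and $A[f]=\langle f,Af\rangle$.
Constants $c,C>0$ depend only on $V$ and $W$ and may change from line to line, and $a\lesssim b$ means $a\leq Cb$.
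Estimates involving $\xi$ or $\LL$ are meant for small $T$, and $o(1)$ refers to $T\to0$.
Sums over $\omega$ run over $\pi T(2\BZ+1)$.
The Fourier transform is unitary.

Let $B_T(a,b)=\big(\tanh\frac a{2T}+\tanh\frac b{2T}\big)/(a+b)$ and $F_T(a)=B_T(a,a)$.
The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{mats}
B_T(a,b)=2T\sum_\omega\frac1{(a-i\omega)(b+i\omega)}
=\frac{F_T(a)+F_T(b)}2-T\sum_\omega\frac{(a-b)^2}{(a^2+\omega^2)(b^2+\omega^2)} .
\end{equation}
From this and \cite[Lemma 4.6]{HRS} we have
\begin{equation}\label{Bbound}
0<B_T(a,b)\leq\min\Big\{\frac1{2T},\frac2{|a|+|b|}\Big\}.
\end{equation}

Fix $r_0\geq1$ such that $V$, $W_\up$ and $W_\dn$ vanish for $|x|\geq r_0$.
We use the coordinates $X=(x+y)/2$ and $r=x-y$, and set $\hh=L^2(\{|r|<r_0\})$.
The Birman--Schwinger operator
\[
A_T^W=V^{1/2}B_T(h_{\up,x},h_{\dn,y})V^{1/2}
\]
acts on $L^2(\BR^d;\hh)$.
It satisfies $0\leq A_T^W\leq\|V\|_\infty/2T$, and
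\begin{equation}\label{BS}
H_T^W\geq0\quad\Longleftrightarrow\quad\lambda\|A_T^W\|\leq1 .
\end{equation}
Let $G_\sigma=G_\sigma(\omega)=(h_\sigma-i\omega)^{-1}$ for $\sigma\in\{0,\up,\dn\}$.
If $\alpha\in L^2(\BR^{2d})$ is viewed as a Hilbert--Schmidt operator, then by \eqref{mats}
\begin{equation}\label{GG}
B_T(h_{\up,x},h_{\dn,y})\,\alpha=2T\sum_\omega G_\up\,\alpha\,G_\dn^* .
\end{equation}

The clean operator $A_T^0$ commutes with translations in $X$.
At total momentum $q$ it acts on $\hh$ as $A_T(q)$, where
\begin{equation}\label{Aq}
A_T(q)[u]=\int_{\BR^d}B_T\big((p+\tfrac q2)^2-1,(p-\tfrac q2)^2-1\big)\,\big|\widehat{V^{1/2}u}(p)\big|^2\dd p .
\end{equation}
We define
\[
a_T=\|A_T(0)\|,\qquad Q_T=a_T-A_T^0,\qquad Q_T(q)=a_T-A_T(q),\qquad M_T=A_T^W-A_T^0 .
\]
The second identity in \eqref{mats} yields
\begin{equation}\label{Qdec}
Q_T(q)=\frac12\sum_\pm e^{\mp iq\cdot r/2}Q_T(0)e^{\pm iq\cdot r/2}+R_T(q),\qquad 0\leq R_T(q)\leq a_T .
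\end{equation}
Here $R_T(q)$ is given by \eqref{Aq} with $B_T$ replaced by the term subtracted in \eqref{mats}.
In particular $Q_T\geq0$ and $\|A_T^0\|=a_T$.
Since $a_T$ is continuous and strictly decreasing, $T_c^0$ is the unique solution of $\lambda a_T=1$.

\begin{lemma}\label{lem:lower}
For all $T>0$ we have $\|A_T^W\|\geq a_T$.
\end{lemma}
\begin{proof}
Translating $W$ does not change $\|A_T^W\|$.
If $W$ is translated to infinity, then $G_\sigma$ and $G_\sigma^*$ converge strongly to $G_0$ and $G_0^*$.
By \eqref{GG}, $A_T^W\to A_T^0$ strongly.
The norm is lower semicontinuous under strong convergence.
\end{proof}

We next collect some standard facts about resolvents.
For $\omega>0$ let $k=\sqrt{1+i\omega}$ with $\im k>0$.
Then $G_0$ is the convolution with
\begin{equation}\label{G0}
\frac{i}{2k}e^{ik|x|}\quad(d=1),\qquad \frac i4H_0^{(1)}(k|x|)\quad(d=2),\qquad\frac{e^{ik|x|}}{4\pi|x|}\quad(d=3).
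\end{equation}
Let $\chi_z$ be the characteristic function of the ball of radius $4r_0$ around $z$, and let
\[
\gamma_\omega(z)=\jb z^{-\nu}e^{-c\min\{|\omega|,1\}|z|}.
\]
It follows from \eqref{G0} that, for all $\omega\neq0$,
\begin{equation}\label{Gblock}
\|\chi_zG_0\chi_{z'}\|\lesssim\jb\omega^{-1}\gamma_\omega(z-z'),\qquad\|\chi_zG_0\chi_{z'}\|_{\rm HS}\lesssim\gamma_\omega(z-z').
\end{equation}
The spectral density $\Pi(E)=\chi_0\delta(h_0-E)\chi_0$ is a smooth function of $E>-1$ with values in the trace class.
Its trace norm is $C(1+E)^{d/2-1}$, and $\Pi(0)=\frac12\chi_0\FT^*\FT\chi_0$.

With $t_\sigma(\omega)=W_\sigma-W_\sigma G_\sigma W_\sigma=(1+W_\sigma G_0)^{-1}W_\sigma$ we have
\begin{equation}\label{Tmat}
G_\sigma=G_0-G_0\,t_\sigma(\omega)\,G_0,\qquad t_\sigma(\omega)=\chi_0t_\sigma(\omega)\chi_0=t_\sigma(-\omega)^* .
\end{equation}
We use the limiting absorption principle in the following form: $1+W_\sigma G_0(+0)$ is invertible on $L^2(\{|x|<r_0\})$, because $-\Delta+W_\sigma$ has no positive eigenvalues \cite{Agm}, \cite[Sections XIII.8 and XIII.13]{ReSi}.
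Since $\chi_0G_0\chi_0$ is analytic in $k$ near $k=1$, it follows that
\begin{equation}\label{LAP}
\sup_{\omega\neq0}\|t_\sigma(\omega)\|<\infty,\qquad\|t_\sigma(\omega)-t_\sigma\|\lesssim\omega\quad\text{for }\omega>0 .
\end{equation}

The next lemma shows that $M_T$ is bounded uniformly in $T$ and decays away from the impurity.
This should be compared with $\|A_T^0\|$, which is of order $\LL$.

\begin{lemma}\label{lem:M}
Let $w(X)=\jb X^{-\nu}e^{-c_0|X|/\xi}$ and $\|f\|_w^2=\int w(X)\|f(X)\|_\hh^2\dd X$.
If $c_0>0$ is small enough, then
\[
|\langle f,M_Tf'\rangle|\lesssim\|f\|_w\|f'\|_w .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:M}}
For $m\in\BZ^d$ let $\BI_m$ denote the restriction to $X\in m+[0,1)^d$.
If $X$ lies in this cube and $|r|<r_0$, then $x$ and $y$ lie in the support of $\chi_m$.
We shall use the elementary bound
\begin{equation}\label{sum}
T\sum_\omega\jb\omega^{-2}e^{-c\min\{|\omega|,1\}\rho}\lesssim\jb\rho^{-1}e^{-c'\rho/\xi},\qquad\rho\geq0 .
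\end{equation}
By \eqref{Gblock}--\eqref{LAP},
\begin{equation}\label{dG}
\|\chi_m(G_\sigma-G_0)\chi_{m'}\|\lesssim\jb\omega^{-2}\gamma_\omega(m)\gamma_\omega(m').
\end{equation}
Insert $G_\sigma=G_0+(G_\sigma-G_0)$ into \eqref{GG}.
Each of the three terms making up $M_T$ contains one factor $G_\sigma-G_0$, for which we use \eqref{dG}.
The other factor, between $\chi_m$ and $\chi_{m'}$, has norm $\lesssim\jb{m-m'}^{-\nu}$, since $\jb{m-m'}\lesssim\jb m\jb{m'}$.
With \eqref{sum} we obtain
\[
\|\BI_mM_T\BI_{m'}\|\lesssim\frac{e^{-c(|m|+|m'|)/\xi}}{\big(\jb m\jb{m'}\jb{m-m'}\big)^{\nu}\jb{|m|+|m'|}} .
\]
It therefore suffices to show that the symmetric matrix
\[
K(m,m')=\jb m^{-\nu/2}\jb{m'}^{-\nu/2}\jb{m-m'}^{-\nu}\jb{|m|+|m'|}^{-1}
\]
is bounded on $\ell^2(\BZ^d)$.
We apply the Schur test with the function $\jb m^{-d/2}$, recalling that $d=2\nu+1$.
In $\sum_{m'}K(m,m')\jb{m'}^{-d/2}$, the terms with $|m'|\leq2\jb m$ contribute at most
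\[
C\jb m^{-\nu/2-1}\sum_{|m'|\leq2\jb m}\jb{m'}^{-(\nu+d)/2}\jb{m-m'}^{-\nu}\lesssim\jb m^{-d/2}.
\]
The remaining terms contribute at most
\[
C\jb m^{-\nu/2}\sum_{|m'|>2\jb m}\jb{m'}^{-d-(\nu+1)/2}\lesssim\jb m^{-d/2}.\qquad\qed
\]

\section{The Clean System at Low Temperature}\label{sec:bulk}
The operator $O=V^{1/2}\FT^*\FT V^{1/2}$ on $\hh$ has the same non-zero spectrum as $\FT V\FT^*$.
Let $P$ be its spectral projection for the eigenvalue $e_V$.
The map $\FT V^{1/2}$ is a bijection from $\ran P$ onto $\YY$.
The following is essentially known \cite{FHNS,HLR}; we include the short proof.

\begin{lemma}\label{lem:A0}
We have $\|A_T(0)-\LL O\|\lesssim1$, and hence $a_T=e_V\LL+O(1)$.
Uniformly in $0<T<T'$ as $T'\to0$,
\begin{equation}\label{aT}
a_T-a_{T'}=(e_V+o(1))\ln(T'/T).
\end{equation}
\end{lemma}
\begin{proof}
The function $-T\partial_TF_T(E)=(2T)^{-1}\cosh^{-2}(E/2T)$ has integral $2$.
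By the smoothness of $\Pi$,
\[
-T\partial_TA_T(0)=2V^{1/2}\Pi(0)V^{1/2}+O(T)=O+O(T).
\]
Integrating in $T$ gives the first claim.
It implies that a normalized top eigenvector $u$ of $A_T(0)$ satisfies $O[u]=e_V+O(1/\LL)$.
The function $a_T$ is locally Lipschitz, and $\partial_Ta_T=(\partial_TA_T(0))[u]$ wherever it is differentiable.
This gives \eqref{aT}.
\end{proof}

Let $P_T$ be the spectral projection of $A_T(0)$ for its $\dim\YY$ largest eigenvalues, and let $P_T^\perp=1-P_T$.
By Lemma~\ref{lem:A0} and perturbation theory,
\begin{equation}\label{PT}
\|P_T-P\|\lesssim1/\LL,\qquad Q_T(0)\geq c\LL P_T^\perp .
\end{equation}
The next lemma quantifies the cost of a non-zero total momentum.
A bound like \eqref{Alog} is contained in \cite[Section 6]{RS}.

\begin{lemma}\label{lem:coer}
Let $d\in\{2,3\}$ and $\varepsilon_T(q)=\ln(1+\xi^2\min\{q^2,1\})$.
Then
\begin{align}
\|A_T(q)\|&\lesssim1+\ln_+(1/|q|),\label{Alog}\\
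Q_T(q)&\geq c\big(\varepsilon_T(q)+\LL P_T^\perp\big).\label{coer}
\end{align}
\end{lemma}

From this we deduce a Hardy inequality with a small constant.
For $d=2$ a constant function has to be subtracted.

\begin{lemma}\label{lem:hardy}
Let $f\in L^2(\BR^d;\hh)$.
Set $u=0$ if $d=3$, and $u=\frac1{2\pi}\int_{|q|\leq\xi^{-2}}P_T\widehat f(q)\dd q$ if $d=2$.
Regarding $u\in\hh$ as a function independent of $X$, we have
\[
\|f-u\|_w^2\lesssim\LL^{-1}Q_T[f].
\]
\end{lemma}

For $s$-wave pairing, $\ran P_T$ is spanned by a normalized top eigenvector $\Psi$ of $A_T(0)$.
It is radial and can be chosen real.
In this case we also need the Ginzburg--Landau gradient coefficient.

\begin{lemma}\label{lem:stiff}
We have $\|A_T(q)-A_T(0)\|\lesssim\min\{\xi|q|,\xi^2q^2\}$.
For $s$-wave pairing,
\[
Q_T(q)[\Psi]=\kappa_Tq^2+O(\xi^3|q|^3),\qquad\text{where}\quad\kappa_T=\Big(\frac{7\zeta(3)e_V}{4\pi^2d}+o(1)\Big)\xi^2 .
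\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:coer}}
Let $a=(p+q/2)^2-1$ and $b=(p-q/2)^2-1$.
Then $|a|+|b|\geq|p^2+q^2/4-1|+|p\cdot q|$.
By \eqref{Bbound}, the region $|p|\geq2$ contributes at most $C\|u\|^2$ to \eqref{Aq}.
For $|p|\leq2$ we use $\|\widehat{V^{1/2}u}\|_\infty\lesssim\|u\|$ and write $p=\rho n$.
With $\rho_0=(1-q^2/4)_+^{1/2}$ we have $|\rho^2+q^2/4-1|\geq\rho|\rho-\rho_0|$, so
\[
\int_{|p|\leq2}B_T(a,b)\dd p\lesssim\int_{\BS^{d-1}}\int_0^2\frac{\rho^{d-2}\dd\rho\dd n}{|\rho-\rho_0|+|n\cdot q|}\lesssim1+\ln_+\frac1{|q|}.
\]
This proves \eqref{Alog}.
Since $\varepsilon_T\lesssim\LL$, it also proves \eqref{coer} for $|q|\geq q_0$, for any fixed $q_0>0$.

Now let $|q|\leq q_0$, where $q_0$ is a small constant.
By concavity of the logarithm,
\begin{equation}\label{conc}
\varepsilon_T(q)\geq\LL q^2/q_0^2 .
\end{equation}
We claim that
\begin{equation}\label{Rlow}
R_T(q)[v]\geq c\,\varepsilon_T(q)\|v\|^2\qquad\text{for }v\in\ran P_T,
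\end{equation}
with $c$ independent of $q_0$.
Let $\|v\|=1$ and $g=V^{1/2}v$.
Then $\widehat g$ and its gradient are uniformly bounded, and $\int_{\BS^{d-1}}|\widehat g|^2=O[v]\geq e_V/2$.
Hence $|\widehat g|\geq c$ on a ball of fixed radius centered on $\BS^{d-1}$.
Removing a thin band around $q^\perp$, we find a set $\Sigma\subset\BS^{d-1}$ of measure at least $c$ such that
\[
|\widehat g(\rho n)|\geq c\quad\text{and}\quad|n\cdot q|\geq c|q|\qquad\text{for }n\in\Sigma,\ |\rho-1|\leq c_1 .
\]
At such points $|a-b|=2|p\cdot q|$ is comparable to $|q|$.
If $q_0$ is small, then for $n\in\Sigma$ and $0<\omega\leq c_1$ the set of those $\rho$ with $|\rho-1|\leq c_1$ and $|a|\leq\omega$ has length at least $c\omega$.
On this set $b^2\lesssim\omega^2+q^2$.
Therefore
\[
R_T(q)[v]\geq cT\sum_{0<\omega\leq c_1}\frac{q^2}{\omega(\omega^2+q^2)}
\geq c\left(\ln\Big(1+\frac{q^2}{\pi^2T^2}\Big)-\ln\Big(1+\frac{q^2}{c_1^2}\Big)\right).
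\]
By \eqref{conc} the last logarithm is $o(\varepsilon_T(q))$, and \eqref{Rlow} follows.

For general $u$ write $v=P_Tu$ and $v'=P_T^\perp u$.
By \eqref{PT}, the first term in \eqref{Qdec} contributes at least $c\LL\|v'\|^2-C\LL q^2\|u\|^2$ to $Q_T(q)[u]$.
For $0<\theta<1$, the second term satisfies
\[
R_T(q)[u]\geq\theta R_T(q)[u]\geq\tfrac\theta2R_T(q)[v]-\theta a_T\|v'\|^2 .
\]
Choosing $\theta$ to be a small constant and using \eqref{Rlow}, we get
\[
Q_T(q)[u]\geq c\LL\|v'\|^2+c\,\varepsilon_T(q)\|u\|^2-C\LL q^2\|u\|^2 .
\]
By \eqref{conc}, the last term is absorbed if $q_0$ is small enough.\qed

\subsection{Proof of Lemma~\ref{lem:hardy}}
Split $P_Tf=f_1+f_2+f_3$ according to the momentum ranges $|q|\leq\xi^{-1}$, $\xi^{-1}<|q|\leq\xi^{-1/2}$ and $|q|>\xi^{-1/2}$.
Since $w\leq1$, \eqref{coer} gives
\[
\|P_T^\perp f\|_w^2+\|f_3\|_w^2\lesssim\LL^{-1}Q_T[f].
\]
For the middle part, $\|f_2\|^2\lesssim Q_T[f]$, and hence $\sup_X\|f_2(X)\|^2\lesssim\xi^{-d/2}Q_T[f]$.
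We use the second bound for $|X|\leq\xi^{1/4}$ and the first one for $|X|>\xi^{1/4}$.
This gives $\|f_2\|_w^2\lesssim(\xi^{-d/4}+\xi^{-\nu/4})Q_T[f]$.

For $|q|\leq\xi^{-1}$ we have $\varepsilon_T(q)\geq c\xi^2q^2$.
For $d=3$ the Cauchy--Schwarz inequality gives
\[
\|f_1(X)\|^2\lesssim Q_T[f]\int_{|q|\leq\xi^{-1}}\frac{\dd q}{\xi^2q^2}\lesssim\xi^{-3}Q_T[f],
\]
and $\int w\lesssim\xi^2$.
For $d=2$ it gives
\[
\|f_1(X)-u\|^2\lesssim Q_T[f]\int_{|q|\leq\xi^{-1}}\frac{|e^{iq\cdot X}-\mathbf 1_{|q|\leq\xi^{-2}}|^2}{\xi^2q^2}\dd q\lesssim\frac{\LL+\xi^{-4}|X|^2}{\xi^2}\,Q_T[f].
\]
Integrating against $w$ yields $\|f_1-u\|_w^2\lesssim\LL\xi^{-1/2}Q_T[f]$.\qed

\subsection{Proof of Lemma~\ref{lem:stiff}}
By \eqref{GG}, \eqref{Gblock} and \eqref{sum},
\[
\|\BI_mA_T^0\BI_{m'}\|\lesssim\jb{m-m'}^{-d}e^{-c|m-m'|/\xi}.
\]
A derivative of order $j$ in $q$ corresponds to a $j$-fold commutator with components of $X$, which multiplies this bound by $C\jb{m-m'}^j$.
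By the Schur test, the derivatives of $A_T(q)$ of order $j=1,2,3$ have norm $\lesssim\xi^j$.
Moreover $A_T(q)=A_T(-q)$.
Taylor's theorem and rotation invariance give all claims except for the asymptotics of $\kappa_T$.

Since $Q_T(0)\Psi=0$, the first term in \eqref{Qdec} contributes $O(\LL)$ to $\kappa_T$.
With $g=V^{1/2}\Psi$, the second one contributes
\[
\frac4d\int_{\BR^d}|\widehat g(p)|^2p^2\;T\sum_\omega\frac1{((p^2-1)^2+\omega^2)^2}\dd p .
\]
The measure $T^3\sum_\omega(E^2+\omega^2)^{-2}\dd E$ on $\BR$ has mass $\frac\pi2T^3\sum_\omega|\omega|^{-3}=7\zeta(3)/8\pi^2$, and it concentrates at $E=0$ as $T\to0$.
Since $\widehat g$ is uniformly bounded and Lipschitz, the expression above equals
\[
\frac4d\cdot\frac{7\zeta(3)}{8\pi^2}\Big(\frac12O[\Psi]+o(1)\Big)\xi^2 .
\]
Finally, $O[\Psi]\to e_V$.\qed

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:thm12}
For both theorems it suffices to find a $T_1>0$ such that
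\begin{equation}\label{goal}
M_T\leq Q_T\qquad\text{for }0<T\leq T_1 .
\end{equation}
Indeed, \eqref{goal} and Lemma~\ref{lem:lower} imply $\|A_T^W\|=a_T$ for $T\leq T_1$.
If $\lambda\|V\|_\infty<2T_1$, then $\lambda\|A_T^W\|<1$ and $\lambda a_T<1$ for $T\geq T_1$.
By \eqref{BS}, $H_T^W\geq0$ then holds if and only if $T\geq T_c^0$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemmas~\ref{lem:M} and~\ref{lem:hardy}, $M_T[f]\lesssim\|f\|_w^2\lesssim\LL^{-1}Q_T[f]$.
This gives \eqref{goal}.
\end{proof}

For $d\leq2$ we need to know how $M_T$ acts on a function $u\in\hh$ that is independent of $X$.
Since $\|u\|_w<\infty$, Lemma~\ref{lem:M} defines $M_Tu$ by continuity.
Let $Y_u=(2\pi)^{d/2}\FT V^{1/2}u$.

\begin{lemma}\label{lem:resp}
Let $u\in\hh$ with $\|u\|=1$, and let $s=M_Tu$.
Uniformly in $u$,
\begin{enumerate}[(i)]
\item $\|\BI_ms\|\lesssim\LL\jb m^{1-d}e^{-c|m|/\xi}$,
\item $\displaystyle\langle u,s\rangle=-\frac\xi{16}\,\|S_\up Y_u-Y_uS_\dn\|_{\rm HS}^2+O(\LL)$.
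\end{enumerate}
\end{lemma}

The coefficient of $\xi$ in (ii) is the pair-breaking rate known from the physics literature \cite{AG,BVZ}.
It vanishes for a non-magnetic impurity and constant $Y_u$, which is Anderson's cancellation.
From now on, $c_0$ in Lemma~\ref{lem:M} is taken smaller than the constant $c$ in (i).

\begin{proof}[Proof of Theorem~\ref{thm2}]
The quadratic form $u\mapsto\|S_\up Y_u-Y_uS_\dn\|_{\rm HS}^2$ is bounded on $\hh$.
By \eqref{pb} it is positive definite on the finite-dimensional space $\ran P$.
By \eqref{PT} and Lemma~\ref{lem:resp}(ii), we thus have $M_T[u]\leq-c\xi\|u\|^2$ for $u\in\ran P_T$.
Lemma~\ref{lem:resp}(i) gives
\[
\|w^{-1/2}M_Tu\|^2\lesssim\LL^2\xi^{1/2}\|u\|^2 .
\]
Given $f$, choose $u$ as in Lemma~\ref{lem:hardy} and let $f'=f-u$.
Then
\begin{align*}
M_T[f]&=M_T[u]+2\re\langle M_Tu,f'\rangle+M_T[f']\\
&\leq\big(-c\xi+C\LL^2\xi^{1/2}\big)\|u\|^2+C\|f'\|_w^2\leq C\LL^{-1}Q_T[f].
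\end{align*}
This gives \eqref{goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:resp}}
Let $g=V^{1/2}u$ and let $D$ be the operator with integral kernel $g(x-y)$.
It is bounded uniformly in $u$, it has range at most $r_0$, it commutes with $h_0$, and $\FT D=Y\FT$ with $Y=Y_u$.
By \eqref{GG},
\begin{equation}\label{sdelta}
s(x,y)=V^{1/2}(x-y)\,2T\sum_\omega\delta_\omega(x,y),\qquad\delta_\omega=G_\up DG_\dn^*-G_0DG_0^* .
\end{equation}
To justify this, replace $D$ by $D\mathbf 1_{|y|<\rho}$ and let $\rho\to\infty$.
The limit of $\delta_\omega$ exists in trace norm, because by \eqref{Tmat} each of its terms contains a trace class factor $G_0t_\sigma(\omega)G_0$ or its adjoint.
In the same way, $\langle u,s\rangle=2T\sum_\omega\tr D^*\delta_\omega$.

For $|\omega|>1$, \eqref{Gblock}--\eqref{LAP} give $\|\chi_m\delta_\omega\chi_m\|_{\rm HS}\lesssim\omega^{-2}e^{-c|m|}$.
These frequencies contribute $O(e^{-c|m|})$ to (i) and $O(1)$ to (ii).

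For $|\omega|\leq1$ we insert \eqref{Tmat} and use $G_0G_0^*=(G_0-G_0^*)/2i\omega$.
This gives
\begin{equation}\label{delta}
\delta_\omega=\frac1{2i\omega}\Big(-G_0\,t_\up(\omega)D\,G_0+G_0^*\,Dt_\dn(\omega)^*\,G_0^*+G_0N_\omega G_0^*\Big),
\end{equation}
where
\[
N_\omega=t_\up(\omega)D-Dt_\dn(\omega)^*+t_\up(\omega)D(G_0-G_0^*)t_\dn(\omega)^* .
\]
The three middle factors in \eqref{delta} are uniformly bounded, and their kernels are supported in $|x|,|y|\leq2r_0$.
Hence $\|\chi_m\delta_\omega\chi_m\|_{\rm HS}\lesssim|\omega|^{-1}\gamma_\omega(m)^2$.
Summing over $\omega$ proves (i).

For (ii), let $0<\omega\leq1$.
Writing the resolvents as integrals over $\Pi(E)$ and expanding $\Pi$ at $E=0$, we find that, in trace norm,
\[
\chi_0G_0^2\chi_0=O(1),\qquad\chi_0(G_0-G_0^*)\chi_0=i\pi\chi_0\FT^*\FT\chi_0+O(\omega).
\]
Together with \eqref{LAP}, this shows that $N_\omega=N_++O(\omega)$ for an operator $N_+$ satisfying
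\begin{equation}\label{Nplus}
i\pi\FT N_+\FT^*=Y-S_\up YS_\dn^* .
\end{equation}
By cyclicity of the trace, the first two terms in \eqref{delta} contribute $O(1/\omega)$ to $\tr D^*\delta_\omega$.
With $Z=S_\up YS_\dn^*$, the third one contributes
\[
-\frac1{4\omega^2}\tr N_\omega D^*(G_0-G_0^*)=-\frac1{4\omega^2}\tr\,(Y-Z)Y^*+O(1/\omega).
\]
Since $S_\up$ is unitary and $S_\up-1$ is trace class, $\tr(YY^*-ZZ^*)=0$.
It follows that
\[
2\re\tr\,(Y-Z)Y^*=\|Y-Z\|_{\rm HS}^2=\|S_\up Y-YS_\dn\|_{\rm HS}^2 .
\]
For $\omega<0$ the same computation applies with $S_\sigma^*$ in place of $S_\sigma$, and it leads to the same Hilbert--Schmidt norm.
The number $\langle u,s\rangle$ is real.
Claim (ii) now follows from $2T\sum_\omega(8\omega^2)^{-1}=\xi/16$ and $T\sum_{|\omega|\leq1}|\omega|^{-1}\lesssim\LL$.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec:thm3}
In this section the hypotheses of Theorem~\ref{thm3} are in force, and $s=M_T\Psi$.
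The function $Y_\Psi$ is a real constant $Y$.
By Lemma~\ref{lem:resp}(ii),
\begin{equation}\label{first}
\langle\Psi,s\rangle=O(\LL).
\end{equation}
We shall see that this first order term is dominated by the second order term
\[
\beta_T=\|s\|^2/a_T,
\]
which has a definite sign.

\begin{lemma}\label{lem:far}
As $T\to0$,
\[
\beta_T=(1+o(1))\,\|V\|_1\|\tau\|^2\times
\begin{cases}\dfrac{7\zeta(3)}{16\pi^2}\,\dfrac\xi\LL&\text{if }d=1,\\[2.5ex]
\dfrac{\LL^2}{48\pi^3}&\text{if }d=2.\end{cases}
\]
For $d=2$, the Fourier transform of $s$ in $X$ satisfies $\sup_{|q|\leq1}\|\widehat s(q)\|_\hh\lesssim\LL^2$.
\end{lemma}

The impurity acts on the envelope like an attractive point interaction of strength $\beta_T$.
To make this precise, let $q_T=\xi^{-1}\LL^{-3/4}$ for $d=1$ and $q_T=\xi^{-2}$ for $d=2$, and define
\[
I_T(E)=\frac1{(2\pi)^d}\int_{|q|\leq q_T}\frac{\dd q}{\kappa_Tq^2+E}.
\]

\begin{lemma}\label{lem:bind}
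For every $\eta\in(0,1)$ the following holds for small $T$ and all $0<E\leq1$.
\begin{enumerate}[(i)]
\item If $\beta_TI_T(E)\geq1+\eta$, then $\|A_T^W\|>a_T+E$.
\item If $d=2$ and $\beta_TI_T(E)\leq1-\eta$, then $\|A_T^W\|\leq a_T+E$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $E_T=\|A_T^W\|-a_T$.
For $d=2$ we have $I_T(E)=(4\pi\kappa_T)^{-1}\ln(1+\kappa_Tq_T^2/E)$.
The ratio $\kappa_T/\beta_T$ is of order $\xi^2/\LL^2$, which is much larger than $|\ln(\kappa_Tq_T^2)|$.
Hence Lemmas~\ref{lem:stiff}, \ref{lem:far} and~\ref{lem:bind} give $E_T>0$ and
\begin{equation}\label{E2}
\ln\frac1{E_T}=(1+o(1))\frac{4\pi\kappa_T}{\beta_T}=\Big(\frac{168\pi^2\zeta(3)e_V}{\|V\|_1\|\tau\|^2}+o(1)\Big)\frac{\xi^2}{\LL^2}.
\end{equation}
For $d=1$ and $E$ of order $\LL^{-2}$ we have $q_T(\kappa_T/E)^{1/2}\to\infty$, so that $I_T(E)=(1+o(1))(4\kappa_TE)^{-1/2}$.
Hence
\begin{equation}\label{E1}
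E_T\geq(1-o(1))\frac{\beta_T^2}{4\kappa_T}=(1-o(1))\,\frac{7\zeta(3)\|V\|_1^2\|\tau\|^4}{256\pi^2e_V\LL^2}.
\end{equation}

Write $T_0=T_c^0$, which tends to zero with $\lambda$.
By \eqref{BS}, $H_T^W$ has negative spectrum if and only if
\begin{equation}\label{crit}
E_T>a_{T_0}-a_T .
\end{equation}
This holds for all $T<T_0$.
For $T_0\leq T\leq2T_0$, the right side equals $(e_V+o(1))\ln(T/T_0)$ by \eqref{aT}.
Moreover, $1/\lambda=e_V\ln(1/T_0)+O(1)$.
Thus \eqref{E1} gives \eqref{asy1}, and \eqref{E2} gives the lower bound on $T_c^W$ contained in \eqref{asy2}.

For the upper bound on $\tcu$ in $d=2$, fix a small $T_1>0$.
If $\lambda\|V\|_\infty<2T_1$, then $H_T^W\geq0$ for $T\geq T_1$.
If \eqref{crit} holds for some $T\in[T_0,T_1]$, then $\ln(T/T_0)\lesssim E_T\leq1$ by \eqref{aT} and \eqref{E2}.
Hence $T\lesssim T_0$.
This forces $E_T\to0$, and therefore $T/T_0\to1$, as $\lambda\to0$.
Inserting \eqref{E2} into $\ln(T/T_0)\lesssim E_T$ completes the proof.
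\end{proof}

\subsection{Proof of Lemma~\ref{lem:far}}
We evaluate \eqref{delta} far from the impurity.
Write $X=\rho n$ with $n\in\BS^{d-1}$, and let $\rho\geq\rho_1$ for a large constant $\rho_1$.
For $|r|\leq r_0$, $|x'|\leq2r_0$ and $0<\omega\leq1$, \eqref{G0} gives
\[
G_0(X\pm r/2-x')=b_d\,\rho^{-\nu}e^{ik\rho}\Big(e^{in\cdot(\pm r/2-x')}+O(\omega+\rho^{-1})\Big),
\]
with constants satisfying $|b_1|^2=1/4$ and $|b_2|^2=1/8\pi$.
Together with \eqref{LAP}, this yields
\[
\big(G_0\,t(\omega)D\,G_0\big)(x,y)=b_d^2\,\rho^{1-d}e^{2ik\rho}\big(Y\tau(n)+O(\omega+\rho^{-1})\big).
\]
Since $D=D^*$, the kernel of $G_0^*Dt(\omega)^*G_0^*$ satisfies the complex conjugate formula.
The leading term of $(G_0N_\omega G_0^*)(x,y)$ is a multiple of the kernel of $\FT N_+\FT^*$ at $(n,n)$.
It vanishes by \eqref{Nplus}, because $Y$ is constant and $S_\up=S_\dn$.
Furthermore, $e^{2ik\rho}=e^{2i\rho-\omega\rho}+O(\omega e^{-c\omega\rho})$.
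Altogether,
\[
\delta_\omega(x,y)=-\frac{e^{-\omega\rho}}{\omega\rho^{d-1}}\,Y\im\big(b_d^2\tau(n)e^{2i\rho}\big)+O\Big(\frac{e^{-c\omega\rho}}{\rho^{d-1}}\Big(1+\frac1{\omega\rho}\Big)\Big),
\]
and $\delta_{-\omega}(x,y)=\overline{\delta_\omega(x,y)}$.

We sum over $\omega$ using
\[
\Lambda(\rho):=2\pi T\sum_{\omega>0}\frac{e^{-\omega\rho}}\omega=\ln\coth\frac{\pi T\rho}2 .
\]
The region $\rho<\rho_1$ and the frequencies $|\omega|>1$ are covered by the bounds in the proof of Lemma~\ref{lem:resp}.
We obtain $s=s_0+s_1$, where
\[
s_0=-\frac2\pi\,\mathbf 1_{\rho\geq\rho_1}\,YV^{1/2}(r)\,\frac{\Lambda(\rho)}{\rho^{d-1}}\im\big(b_d^2\tau(n)e^{2i\rho}\big),\qquad
\|\BI_ms_1\|\lesssim\LL\jb m^{-d}e^{-c|m|/\xi}.
\]
In particular, $\|s_1\|\lesssim\LL$ and $\int\|s_1(X)\|\dd X\lesssim\LL^2$.

To compute $\|s_0\|^2$ we use $2(\im z)^2=|z|^2-\re z^2$.
The function $\rho^{1-d}\Lambda(\rho)^2$ is positive and decreasing, so the oscillating term contributes $O(\Lambda(\rho_1)^2)=O(\LL^2)$.
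Hence
\[
\|s_0\|^2=\frac2{\pi^2}\,Y^2|b_d|^4\,\|V\|_1\|\tau\|^2\int_{\rho_1}^\infty\frac{\Lambda(\rho)^2}{\rho^{d-1}}\dd\rho+O(\LL^2).
\]
For $d=2$ the integral is $\LL^3/3+O(\LL^2)$, since $\Lambda(\rho)=\ln(\xi/\rho)+O(1)$ for $\rho\leq\xi$ and $\Lambda$ decays exponentially in $\rho/\xi$ beyond that.
For $d=1$ it is $(1+o(1))7\zeta(3)\xi/2\pi$, since $\int_0^\infty(\ln\coth x)^2\dd x=7\zeta(3)/4$.
Moreover, $Y^2|\BS^{d-1}|=(2\pi)^dO[\Psi]$, so $Y^2\to\pi e_V$ for $d=1$ and $Y^2\to2\pi e_V$ for $d=2$.
Dividing by $a_T=e_V\LL+O(1)$ gives the asymptotics of $\beta_T$.

Finally, let $d=2$ and $|q|\leq1$.
In polar coordinates, $\widehat{s_0}(q)$ involves the integrals $\int_{\rho_1}^\infty\Lambda(\rho)e^{i(\pm2-q\cdot n)\rho}\dd\rho$.
These are $O(\LL)$, because $\Lambda$ is decreasing and $|\pm2-q\cdot n|\geq1$.
The $L^1$ bound on $s_1$ then gives the last claim.\qed

\subsection{Proof of Lemma~\ref{lem:bind}}
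(i) Let $A\geq0$ be a bounded operator and $J=A-a_T$.
Then
\begin{equation}\label{power}
\langle f,A(A-a_T-E)f\rangle=\|Jf\|^2+(a_T-E)J[f]-a_TE\|f\|^2 .
\end{equation}
If this is positive for some $f$, then $\|A\|>a_T+E$.
In other words, we use $A^{1/2}f$ as a trial state.

We take $A=A_T^W$, so that $J=M_T-Q_T$, and $f=\varphi(X)\Psi$ with
\[
\varphi(X)=\frac1{(2\pi)^dI_T(E)}\int_{|q|\leq q_T}\frac{e^{iq\cdot X}}{\kappa_Tq^2+E}\dd q .
\]
This envelope satisfies $|1-\varphi(X)|\leq q_T^2|X|^2$ and
\[
\kappa_T\|\nabla\varphi\|^2+E\|\varphi\|^2=\frac1{I_T(E)}\leq\frac{\beta_T}{1+\eta}.
\]
Since $\xi q_T\to0$, Lemma~\ref{lem:stiff} gives
\[
Q_T[f]=(1+o(1))\kappa_T\|\nabla\varphi\|^2,\qquad\|Q_Tf\|^2\lesssim\xi^2\|\nabla\varphi\|^2\lesssim\beta_T=o(\|s\|^2).
\]
Furthermore, $\|\Psi\|_w^2\lesssim\xi^{d-\nu}$ and $\|f-\Psi\|_w^2\lesssim(\xi q_T)^4\xi^{d-\nu}$.
By Lemma~\ref{lem:M}, \eqref{first} and Lemma~\ref{lem:far},
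\[
\|M_Tf-s\|\lesssim\|f-\Psi\|_w=o(\|s\|),\qquad|M_T[f]|\lesssim\LL+(\xi q_T)^2\xi^{d-\nu}=o(\beta_T).
\]
Thus $\|Jf\|^2=(1+o(1))a_T\beta_T$, and \eqref{power} is at least
\[
a_T\beta_T\Big(1-\frac1{1+\eta}-o(1)\Big)>0 .
\]

(ii) Let $f\in L^2(\BR^2;\hh)$ and split it as $f=f_<+f_>$ according to $|q|\leq q_T$ and $|q|>q_T$.
The constant in Lemma~\ref{lem:hardy} is $z\Psi$, where $z=\langle\Psi,f_<(0)\rangle$.
By \eqref{first} and Lemmas~\ref{lem:M} and~\ref{lem:hardy},
\begin{equation}\label{Mup}
M_T[f]\leq C\LL|z|^2+2|z|\,|\langle s,f_>\rangle|+2|z|\,|\langle s,f_<-z\Psi\rangle|+C\LL^{-1}Q_T[f].
\end{equation}
Treating $P_T^\perp f_<$ and $P_Tf_<-z\Psi$ separately, \eqref{coer} and the Cauchy--Schwarz inequality give
\[
\|f_<(X)-z\Psi\|\lesssim\big(\xi^{-2}+\xi^{-3}|X|\big)Q_T[f]^{1/2}.
\]
With Lemma~\ref{lem:resp}(i) it follows that $|\langle s,f_<-z\Psi\rangle|\lesssim\LL\xi^{-1}Q_T[f]^{1/2}$.
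The third term in \eqref{Mup} can therefore be absorbed into the first and the last.

For the second term we have
\[
|\langle s,f_>\rangle|^2\leq Q_T[f_>]\int_{|q|>q_T}\big\langle\widehat s(q),Q_T(q)^{-1}\widehat s(q)\big\rangle\dd q .
\]
For $|q|\geq\LL^{-2}$, \eqref{Alog} gives $Q_T(q)\geq a_T-C\ln\LL$, so this region contributes at most $(1+o(1))\beta_T$ to the integral.
By \eqref{coer} and Lemma~\ref{lem:far}, the remaining region contributes at most
\[
C\LL^4\int_{\xi^{-2}<|q|<\LL^{-2}}\frac{\dd q}{\min\{\xi^2q^2,1\}}\lesssim1 .
\]
Hence the second term in \eqref{Mup} is at most $(1-C\LL^{-1})Q_T[f_>]+(1+o(1))\beta_T|z|^2$, where $C$ is the constant in the last term.
Since $\LL=o(\beta_T)$, we conclude that
\begin{equation}\label{red}
Q_T[f]+E\|f\|^2-M_T[f]\geq(1-o(1))\big(Q_T[f_<]+E\|f_<\|^2\big)-(1+o(1))\beta_T|z|^2 .
\end{equation}

It remains to bound $Q_T[f_<]$ from below.
Let $|q|\leq q_T$ and $v=\alpha\Psi+v'$ with $v'\perp\Psi$.
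By \eqref{PT}, Lemma~\ref{lem:stiff} and $Q_T(0)\Psi=0$,
\[
Q_T(q)[v]\geq(1-o(1))\kappa_Tq^2|\alpha|^2-C\xi^2q^2|\alpha|\|v'\|+c\LL\|v'\|^2\geq(1-o(1))\kappa_Tq^2|\alpha|^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
|z|^2\leq(1+o(1))\,I_T(E)\big(Q_T[f_<]+E\|f_<\|^2\big).
\]
Since $\beta_TI_T(E)\leq1-\eta$, the right side of \eqref{red} is non-negative for small $T$.
This means that $A_T^W\leq a_T+E$.\qed

\section{Dilute Arrays of Impurities}\label{sec:array}
\begin{proof}[Proof of Theorem~\ref{thm4}]
For the temperatures in question we have $T_c^0\leq T\leq2T_c^0$ and $\ell\geq\xi\LL^2$.
Consequently, $\xi^Ce^{-c\ell/\xi}=o(\ell^{-2})$ uniformly in $\ell$.
By \eqref{BS}, \eqref{aT} and Lemma~\ref{lem:far}, it suffices to prove that
\begin{equation}\label{arr}
\|A_T^{W_\ell}\|>a_T+E\qquad\text{for }E=(1-\eta/2)\beta_T\ell^{-2}.
\end{equation}

We first show that the impurities decouple.
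Let $t_z(\omega)$ and $M_{T,z}$ be the translates of $t(\omega)$ and $M_T$ to $z\in\ell\BZ^2$.
Set $t^\sharp=\sum_zt_z(\omega)$ and $G^\sharp=\sum_{z\neq z'}\chi_zG_0\chi_{z'}$.
By \eqref{LAP} and \eqref{Gblock}, $\|t^\sharp\|\lesssim1$ and $\|G^\sharp\|\lesssim e^{-c\ell/\xi}$.
The $t$-matrix of the array is
\[
(1+W_\ell G_0)^{-1}W_\ell=(1+t^\sharp G^\sharp)^{-1}t^\sharp .
\]
Hence, in operator norm,
\[
(h_0+W_\ell-i\omega)^{-1}=G_0-\sum_zG_0t_z(\omega)G_0+O\big(\omega^{-2}e^{-c\ell/\xi}\big).
\]
We insert this into \eqref{GG}.
Besides $A_T^0+\sum_zM_{T,z}$ and an error of norm $O(\xi^Ce^{-c\ell/\xi})$, we obtain the terms in which the two particles scatter at different sites $z\neq z'$.
By \eqref{dG}, the norm of their sum between $\BI_m$ and $\BI_{m'}$ is at most
\[
CT\sum_\omega\jb\omega^{-4}\sum_{z\neq z'}\gamma_\omega(m-z)\gamma_\omega(m'-z)\gamma_\omega(m-z')\gamma_\omega(m'-z')\lesssim e^{-c\ell/\xi}e^{-c|m-m'|/\xi},
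\]
where we used $|m-z|+|m-z'|\geq\ell$.
The Schur test then gives
\[
J:=A_T^{W_\ell}-a_T=-Q_T+\sum_zM_{T,z}+o(\ell^{-2})
\]
in operator norm.

Now let $f_j=\varphi(X/j)\Psi$ with $0\neq\varphi\in C_c^\infty(\BR^2)$, and let $j\to\infty$ at fixed $T$ and $\ell$.
Then $\|Q_Tf_j\|/\|f_j\|\to0$.
By the exponential decay of $\|\BI_mM_T\BI_{m'}\|$, the function $\sum_zM_{T,z}f_j$ differs from $\varphi(X/j)\sum_zs(X-z)$ by a term of norm $O(\|f_j\|/j)$.
The sum $\sum_zs(X-z)$ is periodic, so
\[
\frac{\langle f_j,\sum_zM_{T,z}f_j\rangle}{\|f_j\|^2}\to\frac{\langle\Psi,s\rangle}{\ell^2},\qquad
\frac{\|\sum_zM_{T,z}f_j\|^2}{\|f_j\|^2}\to\frac1{\ell^2}\sum_z\langle s,s(\cdot-z)\rangle .
\]
By Lemma~\ref{lem:resp}(i), the last sum equals $\|s\|^2+o(1)$.
Using \eqref{first}, we find for large $j$ that
\[
J[f_j]=O(\LL\ell^{-2})\|f_j\|^2,\qquad\|Jf_j\|^2=(1+o(1))\,a_T\beta_T\ell^{-2}\|f_j\|^2 .
\]
Since $\LL=o(\beta_T)$, the expression \eqref{power} is positive for $f=f_j$.
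This proves \eqref{arr}.
\end{proof}

\end{document}
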